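\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\off}{\operatorname{off}}
\newcommand{\tot}{\operatorname{sum}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bx}{\mathbin{\square}}

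\title{Vertex Cover with Advice:\\ A Better Ratio and a Factor-Two Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We consider minimum Vertex Cover with Partial Predictions or Noisy Predictions, in which each vertex's membership in a fixed optimum is revealed with probability $\varepsilon$ or reported with bias $\varepsilon$.
  Pedrosa and Silva (2026) obtained the ratio $2-\Theta(\log\log(1/\varepsilon)/\log(1/\varepsilon))$ in both models.

  We give a randomized polynomial-time algorithm whose expected ratio, in either model, is
  \[
    2-\Omega\!\left(\frac{1}{\sqrt{\log(1/\varepsilon)}}\right).
  \]
  It allows vertex weights and needs only pairwise independent predictions.

  We also prove that for every $\delta>0$ there is a constant $\varepsilon>0$ for which ratio $2-\delta$ is impossible unless $\mathrm{NP}=\mathrm{RP}$.
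  This holds for unweighted graphs and mutually independent predictions about an exact optimum.
  Thus, unless $\mathrm{NP}=\mathrm{RP}$, the best achievable ratio tends to $2$ as $\varepsilon\to0$.
  The exact rate of convergence remains open.
\end{abstract}

\section{Introduction}

Weak predictions about an optimal solution can let an efficient algorithm beat a worst-case approximation threshold.
Cohen-Addad et al.~\cite{CdGLP24} and Ghoshal, Makarychev, and Makarychev~\cite{GMM25} introduced two models of this phenomenon for constraint satisfaction.
With \emph{Partial Predictions}, a random $\varepsilon$ fraction of the solution is disclosed.
With \emph{Noisy Predictions}, every coordinate is reported with a small bias $\varepsilon$ toward the truth.

For Vertex Cover without advice, the best known ratio is $2-\Omega(1/\sqrt{\log n})$, due to Karakostas~\cite{Kar09}.
Every fixed ratio below $2$ was shown to be hard under the Unique Games Conjecture by Khot and Regev~\cite{KR08}, and NP-hard in a recent preprint of OpenAI~\cite{Ope26}.
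With a separate prediction at each end of each edge, Aamand et al.~\cite{ACGSW25} obtained the ratio $2-\Omega(\log\log(1/\varepsilon)/\log(1/\varepsilon))$.
Pedrosa and Silva~\cite{PS26} reached the same order with one prediction per vertex, with leading coefficient $2$ for partial and $1$ for noisy predictions.
Both works reduce the maximum degree and then treat a bounded-degree graph, for which Halperin's algorithm~\cite{Hal02} gives a saving of this order.
Pedrosa and Silva ask whether the bound can be improved or matched by a lower bound, and whether mutual independence can be weakened.

Theorem~\ref{thm:upper} improves the order of the saving.
For every $\varepsilon\in(0,1]$ and an absolute constant $c>0$, it gives expected ratio
\[
  2-\frac{c}{\sqrt{\log(2/\varepsilon)}}
\]
in both models, for weighted graphs and pairwise independent predictions.
It also applies to the edge model of~\cite{ACGSW25}, by keeping one prediction per vertex.
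Theorem~\ref{thm:lower} shows that the saving must vanish with $\varepsilon$ unless $\mathrm{NP}=\mathrm{RP}$.
The earlier lower bounds that we know in these models concern constraint satisfaction and assume the Exponential Time Hypothesis together with linear-size PCPs~\cite{GMM25}, or its gap version~\cite{AGR25}.
Recent preprints claim to refute that hypothesis (see~\cite[Section~2.5]{Gas26}), and we do not use it.

The algorithm solves one semidefinite program before reading the advice.
Either the dual solution is a linear filter that recovers most of the optimum from the advice, or many primal vectors have only $O(\varepsilon^{-2})$ vectors near them.
In the second case we round without advice, following Karakostas and using the chaining argument of Arora, Rao, and Vazirani~\cite{ARV09} and Lee~\cite{Lee05}, in the form given by Barak and Steurer~\cite{BS16}.
Manurangsi and Trevisan~\cite{MT18} observed that this argument depends only on the number of nearby vectors, and used this to obtain exponential-time algorithms.

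The lower bound builds graphs on which the advice can be simulated without knowing the optimum, in the spirit of zero-knowledge PCPs~\cite{KPT97}.
We hide each label of a Label Cover instance in a cohomology class of a high-dimensional expander, as is done for logical bits in quantum codes~\cite{EKZ20}.
The outer layer of the reduction comes from~\cite{Ope26}: vertices carry bounded weights on the labels of $d$ positions, compatible labels define a norm, and an independent set yields an odd Lipschitz function whose derivatives single out labels.
In that construction, each label affects a growing number of vertices.
We place the outer layer on a product of subdivided graphs, where each hidden variable affects only a constant number of vertices, and give a new soundness analysis for this product.
An isoperimetric inequality ensures that the planted cover is exactly optimal, as the models require.

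\subsection{Models and notation}

We write $\log$ and $\ln$ for the binary and natural logarithms.
Let $G=(V,E)$ have positive vertex weights $w_v$, and put $w(U):=\sum_{v\in U}w_v$.
Fix a minimum-weight vertex cover $C^*$, unknown to the algorithm.
Let $x_v^*=1$ for $v\in C^*$ and $x_v^*=-1$ otherwise.

\begin{definition}[Partial Predictions]
  Each vertex belongs to a random set $S$ with probability $\varepsilon$.
  The algorithm is given $S$ and $(x_v^*)_{v\in S}$.
\end{definition}

\begin{definition}[Noisy Predictions]
  The algorithm is given a random vector $\widetilde x\in\{\pm1\}^V$ with $\Prb[\widetilde x_v=x_v^*]=(1+\varepsilon)/2$ for every $v$.
\end{definition}

An algorithm must always output a vertex cover $\widehat C$.
It has \emph{expected ratio} $\rho$ if $\E[w(\widehat C)]\le\rho\, w(C^*)$ for every graph and every choice of $C^*$, where the expectation covers the advice and the algorithm's coins.

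\paragraph{Independence convention.}
For the upper bound, the predictions at different vertices need only be pairwise independent.
For the lower bound they are mutually independent, as in~\cite{PS26}.

\section{General Framework}

Put $z_v:=\widetilde x_v/\varepsilon$ for noisy predictions and $z_v:=x_v^*\mathbf 1_{\{v\in S\}}/\varepsilon$ for partial predictions.
With $\lambda:=\lceil\varepsilon^{-2}\rceil$, pairwise independence gives
\begin{equation}\label{eq:moments}
  \E[z]=x^*
  \qquad\text{and}\qquad
  \operatorname{Cov}(z)\preceq\lambda I.
\end{equation}
We use nothing else about the advice.
Set
\[
  K:=\bigl\lceil\sqrt{\ln(16\lambda)}\bigr\rceil,
  \qquad
  \theta:=\frac1{1600K},
  \qquad\text{and}\qquad
  \zeta:=\frac{\theta}{100}.
\]

\subsection{Preprocessing}

We first apply the reduction of Nemhauser and Trotter~\cite{NT75}.
Let $V_0,V_{1/2},V_1$ be the level sets of a half-integral optimum of the linear relaxation.
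Adding $V_1$ to a cover of $G[V_{1/2}]$ gives a cover of $G$, and every cover of $G[V_{1/2}]$ has weight at least $w(V_{1/2})/2$.
Changing the values on $V_1\setminus C^*$ and $V_0\cap C^*$ to $1/2$ preserves feasibility, so $w(V_1)\le w(C^*\setminus V_{1/2})$.
It therefore suffices to approximate $C^*\cap V_{1/2}$ in $G[V_{1/2}]$.
From now on we assume that
\[
  W:=w(V)\le2w(C^*).
\]

We also use the greedy \emph{edge packing} of Bar-Yehuda and Even~\cite{BE81}.
On an induced subgraph, it finds numbers $f_e\ge0$ with \emph{loads} $\ell_v:=\sum_{e\ni v}f_e/w_v\le1$ such that the \emph{saturated} vertices, those with $\ell_v=1$, cover the subgraph.
Their weight is at most $\sum_vw_v\ell_v$, which is at most twice the optimum of the subgraph.

\subsection{A semidefinite dichotomy}

Consider unit vectors $y_0$ and $(y_v)_{v\in V}$, and write $m_v:=\ip{y_0}{y_v}$.
We impose the constraints
\begin{align*}
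  \ip{y_0-y_u}{y_0-y_v}&=0 &&\text{for all }uv\in E,\\
  \|a-b\|^2+\|b-c\|^2&\ge\|a-c\|^2 &&\text{for all }a,b,c\in\{\pm y_v\mid v\in V\},\\
  \textstyle\sum_vw_vm_v&\le\zeta W.
\end{align*}
The first constraint is equivalent to
\begin{equation}\label{eq:edge}
  \|y_u+y_v\|^2=2(m_u+m_v)\qquad\text{for all }uv\in E.
\end{equation}
Let $\mathcal K$ be the compact convex set of Gram matrices $M=(\ip{y_u}{y_v})_{u,v\in V}$ of feasible solutions.
If $w(C^*)\le(1+\zeta)W/2$, then the choice $y_v=x_v^*y_0$ shows that $x^*x^{*\top}\in\mathcal K$.

Let $D$ be the diagonal matrix of weights.
When $\mathcal K\ne\emptyset$, define
\begin{equation}\label{eq:sdp}
  \val:=\min\{\tr(DR)\mid M\in\mathcal K,\ R\succeq0,\ M\preceq\lambda I+R\}.
\end{equation}

\begin{lemma}\label{lem:dual}
  There is a matrix $Q$ with $0\preceq Q\preceq D$ such that $\tr(QM)\ge\lambda\tr Q+\val$ for every $M\in\mathcal K$.
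\end{lemma}

\begin{proof}
  For fixed $M$, the minimum over $R$ in \eqref{eq:sdp} is the sum of the positive eigenvalues of $D^{1/2}(M-\lambda I)D^{1/2}$.
  This sum equals $\max\{\tr(Q(M-\lambda I))\mid0\preceq Q\preceq D\}$.
  The minimax theorem exchanges the minimum over $M$ with the maximum over $Q$.
\end{proof}

The matrix $Q$ is part of an optimal dual solution of \eqref{eq:sdp}.
As is customary, we suppress the exponentially small errors made in solving semidefinite programs and sampling Gaussians.

\section{Approximation with Predictions}

The algorithm reads the advice only when $\val$ is large.

\begin{algorithm}\label{alg:main}
  Given the preprocessed graph and the vector $z$:
  \begin{enumerate}[label=\textnormal{(\arabic*)},leftmargin=2.2em,itemsep=2pt,topsep=2pt]
    \item if $\mathcal K=\emptyset$, return $V$; otherwise solve \eqref{eq:sdp};
    \item if $\val>3W/4$, put $h:=D^{-1}Qz$, and return $\{v\mid h_v\ge0\}$ together with the saturated vertices of an edge packing of $G[\{v\mid h_v<0\}]$;
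    \item if $J_0:=\{v\mid m_v<0\}$ has weight at least $\zeta W$, return $V\setminus J_0$;
    \item put $V':=\{v\mid 0\le m_v\le\theta,\ R_{vv}\le7/8\}$, draw a standard Gaussian vector $g$, and put $P:=\{v\in V'\mid\ip g{y_v}\ge1\}$; return $V\setminus J$, where $J$ is the set of vertices of $P$ left unsaturated by an edge packing of $G[P]$.
  \end{enumerate}
\end{algorithm}

By \eqref{eq:edge}, the set $J_0$ is independent.
Hence every step returns a vertex cover.

\subsection{Filtering the advice}

\begin{lemma}\label{lem:filter}
  If $x^*x^{*\top}\in\mathcal K$ and the algorithm stops in step~\textnormal{(2)}, then $\E[w(\widehat C)]\le\frac32w(C^*)$.
\end{lemma}

\begin{proof}
  Put $A:=D^{-1/2}QD^{-1/2}$, so that $0\preceq A\preceq I$.
  The matrix $Q$ does not depend on the advice.
  By \eqref{eq:moments} and the inequalities $(I-A)^2\preceq I-A$ and $QD^{-1}Q\preceq Q$,
  \begin{align*}
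    \E\sum_vw_v(x_v^*-h_v)^2
    &\le\|(I-A)D^{1/2}x^*\|^2+\lambda\tr(QD^{-1}Q)\\
    &\le W-x^{*\top}Qx^*+\lambda\tr Q.
  \end{align*}
  By Lemma~\ref{lem:dual}, this is at most $W-\val<W/4$.

  Let $B_1:=\{v\in C^*\mid h_v<0\}$ and $B_2:=\{v\notin C^*\mid h_v\ge0\}$.
  Each vertex of $B_1\cup B_2$ has $(x_v^*-h_v)^2\ge1$, so $\E[w(B_1)+w(B_2)]\le W/4$.
  The set $B_1$ covers the subgraph on which the packing is computed.
  Therefore
  \[
    w(\widehat C)\le\bigl(w(C^*)-w(B_1)+w(B_2)\bigr)+2w(B_1).
  \]
  Taking expectations and using $W\le2w(C^*)$ proves the lemma.
\end{proof}

\subsection{Rounding without advice}

Suppose now that the algorithm reaches step~(4).
For $v\in V'$, let $B_k(v)$ be the set of vectors $(-1)^ly_u$ such that $G[V']$ has a walk of length $l\le k$ from $v$ to $u$.

\begin{lemma}\label{lem:balls}
  We have $w(V')\ge W/10$.
  Moreover, for every $v\in V'$, the set $B_K(v)$ has at most $16\lambda$ elements, all within distance $1/20$ of $y_v$.
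\end{lemma}

\begin{proof}
  Since $w(J_0)<\zeta W$, we have $\sum_vw_v\max\{m_v,0\}\le2\zeta W$.
  Thus the vertices with $m_v>\theta$ weigh at most $W/50$.
  Since $\val\le3W/4$, the vertices with $R_{vv}>7/8$ weigh at most $6W/7$.
  Hence $w(V')\ge(1/7-1/50-\zeta)W\ge W/10$.

  By \eqref{eq:edge}, each edge $uu'$ of $G[V']$ has $\|y_u+y_{u'}\|^2\le4\theta$.
  The triangle inequalities give $\|b-y_v\|^2\le4K\theta=1/400$ for $b\in B_K(v)$.
  So any two elements of $B_K(v)$ have inner product at least $15/16$.
  Write the $s$ elements as $\sigma_uy_u$ with distinct $u\in V'$ and $\sigma_u=\pm1$, and set the other entries of $\sigma$ to zero.
  Then
  \[
    \tfrac{15}{16}s^2\le\sigma^\top M\sigma\le\lambda s+\sigma^\top R\sigma\le\lambda s+\tfrac78s^2,
  \]
  because $R\succeq0$ implies $|R_{uu'}|\le7/8$ on $V'$.
  Thus $s\le16\lambda$.
\end{proof}

\begin{lemma}\label{lem:round}
  In step~\textnormal{(4)}, $\E[w(J)]\ge W/200$.
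\end{lemma}

\begin{proof}
  Set $\ell_v:=0$ outside $P$, and put $p_v:=\E[\ell_v]$ and $\Pi:=\sum_vw_vp_v$.
  We have $\E[w(P)]\ge0.15\,w(V')$ and $\E[w(J)]\ge\E[w(P)]-\Pi$.
  By Lemma~\ref{lem:balls}, it suffices to show that $\Pi\le w(V')/10$.
  Suppose otherwise.

  For $0\le k\le K$, define
  \[
    H_v^k(g):=\max_{b\in B_k(v)}\ip g{y_v-b}
    \qquad\text{and}\qquad
    a_v^k:=\E[H_v^k].
  \]
  The function $H_v^k$ is $(1/20)$-Lipschitz, so $\E|H_v^k-a_v^k|\le1/20$ by the Gaussian Poincar\'e inequality.
  The usual bound on the expected maximum of Gaussians gives
  \begin{equation}\label{eq:max}
    a_v^K\le\tfrac1{20}\sqrt{2\ln(16\lambda)}<K.
  \end{equation}

  Let $uv$ be an edge of $G[P]$ and let $k<K$.
  Since $-B_k(u)\subseteq B_{k+1}(v)$,
  \[
    H_v^{k+1}(g)\ge\ip g{y_v+y_u}+\max_{b\in B_k(u)}\ip{-g}{y_u-b}\ge2+H_u^k(-g).
  \]
  Multiplying by $f_{uv}$ and summing over both orientations of every edge gives
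  \[
    \sum_vw_v\ell_vH_v^{k+1}(g)\ge\sum_vw_v\ell_v\bigl(2+H_v^k(-g)\bigr).
  \]
  Take expectations, and replace each $H$ by its mean.
  As $0\le\ell_v\le1$, this changes each side by at most $w(V')/20$.
  Hence
  \[
    \sum_vw_vp_v(a_v^{k+1}-a_v^k)\ge2\Pi-w(V')/10>\Pi.
  \]
  Summing over $k<K$ and using $a_v^0=0$ yields $\sum_vw_vp_va_v^K>K\Pi$, contrary to \eqref{eq:max}.
\end{proof}

\subsection{Approximation guarantee}

\begin{theorem}\label{thm:upper}
  There is an absolute constant $c>0$ such that, for every $\varepsilon\in(0,1]$, weighted Vertex Cover with pairwise independent partial or noisy predictions has a randomized algorithm of expected ratio at most
  \[
    2-\frac{c}{\sqrt{\log(2/\varepsilon)}}.
  \]
  Its running time is polynomial in the input length and $\log(1/\varepsilon)$.
\end{theorem}

\begin{proof}
  Preprocess the graph and run Algorithm~\ref{alg:main}.
  If $w(C^*)>(1+\zeta)W/2$, then every output has weight at most $W\le(2-\zeta)w(C^*)$.
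  Otherwise $x^*x^{*\top}\in\mathcal K$.
  In step~(2), the expected ratio is at most $3/2$ by Lemma~\ref{lem:filter}.
  In steps~(3) and~(4), Lemma~\ref{lem:round} and $\zeta\le1/200$ give
  \[
    \E[w(\widehat C)]\le(1-\zeta)W\le(2-2\zeta)w(C^*).
  \]
  Finally, $\zeta=\Omega(1/\sqrt{\log(2/\varepsilon)})$.
\end{proof}

\section{Hardness with Predictions}

This section proves the following theorem.
Its notation is independent of that of the algorithm.

\begin{theorem}\label{thm:lower}
  For every $\delta\in(0,1)$ there is $\varepsilon_0>0$ with the following property.
  Suppose that, for some rational $\varepsilon\in(0,\varepsilon_0]$, a randomized polynomial-time algorithm has expected ratio at most $2-\delta$ on unweighted graphs with mutually independent partial or noisy predictions.
  Then $\mathrm{NP}=\mathrm{RP}$.
\end{theorem}

We reduce from Label Cover.
An instance has a bipartite graph $L$ on $n$ vertices, an alphabet $\Sigma$, and a map $\pi_{uv}:\Sigma\to\Sigma$ for each edge with left end $u$ and right end $v$.
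A labeling $\ell$ satisfies this edge if $\pi_{uv}(\ell(u))=\ell(v)$, and the \emph{value} is the largest fraction of edges that can be satisfied.
For every $\sigma>0$, it is NP-hard to distinguish value $1$ from value at most $\sigma$, with $L$ regular and with degree and alphabet depending only on $\sigma$~\cite{ALMSS98,Raz98,Fei98}.
(The standard instances are biregular, and cloning vertices equalizes the two degrees.)

The constants will be chosen in the order
\[
  \nu,\qquad d\text{ and }t,\qquad q,\qquad \sigma\text{ and }\Sigma,\qquad \eta,\qquad N,\ R\text{ and }m,\qquad\varepsilon_0.
\]
A quantity is \emph{negligible} if it has an upper bound that depends only on $\eta$ and the constants before it, and that tends to zero with $\eta$.
\emph{Almost all} means all but a negligible fraction, and we always take $\eta$ sufficiently small.
By Markov's inequality, a nonnegative quantity with negligible average is negligible almost everywhere.

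\subsection{Stable complexes}

Let $H$ be a finite group.
An \emph{$H$-connection} on a graph assigns $\alpha(xy)\in H$ to each directed edge, with $\alpha(yx)=\alpha(xy)^{-1}$.
Its \emph{holonomy} along a closed walk is the product of its values.
A \emph{gauge} is an $H$-valued function $g$ on the vertices, and it transforms $\alpha$ into the \emph{equivalent} connection $\alpha^g(xy):=g(x)^{-1}\alpha(xy)g(y)$.
This conjugates every holonomy.
A \emph{$k$-lift} of a graph has $k$ vertices, called sheets, above each vertex, and a perfect matching above each edge.

We use a graph $Y$ and its Cartesian square $Z:=Y\bx Y$.
The \emph{faces} of $Y$ are its triangles.
The faces of $Z$ are its triangles and the squares formed by one edge from each factor.
A connection is \emph{flat} if its holonomy is trivial on every face.

\begin{lemma}\label{lem:complex}
  For every sufficiently large prime $q$ there is a constant $c_q$ such that, in time polynomial in $n$, one can construct a connected regular graph $Y$ of degree at most $c_q$ and a flat $\F_q$-connection $\vartheta$ on $Y$ with the following properties.
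  \begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=2.4em,itemsep=2pt,topsep=2pt]
    \item The holonomy of $\vartheta$ vanishes on all closed walks of length at most $\log n$, but not on all closed walks.
    \item For every finite group $H$, an $H$-connection on $Y$ with nontrivial holonomy on a fraction $p$ of the faces can be made flat by changing at most a fraction $c_qp$ of the edges.
    \item Every connected finite lift of $Y$ or $Z$ in which faces lift to closed walks has edge expansion at least $1/c_q$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The affine building $\mathcal B$ of $\mathrm{PGL}_4(\F_q((y)))$ is a simply connected three-dimensional clique complex of bounded degree.
  The Cartwright--Steger lattice $\Lambda$ acts simply transitively on its vertices, and is a subgroup of $\mathrm{GL}_{16}(\F_q[T])$ with $T=1/y$; see~\cite{CS98} and~\cite[Section~4]{LSV05}.
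  Thus the graph of $\mathcal B$ is a Cayley graph of $\Lambda$.
  Let $c$ bound the degrees of the entries of its generators.

  Let $\Lambda_i$ be the kernel of reduction modulo $T^i$.
  Every nontrivial element of $\Lambda_i$ has word length at least $i/c$.
  Choose $i=O(\log n)$ with $i/c>\max\{\log n,10\}$, and let $Y$ be the Cayley graph of $\Lambda/\Lambda_i$.
  It has at most $q^{256i}$ vertices.
  Its clique complex is $\Lambda_i\backslash\mathcal B$, which has the same links as $\mathcal B$ and fundamental group $\Lambda_i$.
  Closed walks of length at most $\log n$ are contractible.
  For large $i'$, the quotient $\Lambda_i/\Lambda_{i'}$ is a nontrivial $q$-group, so $\Lambda_i$ maps onto $\F_q$.
  Hence a connection as in (i) exists, and linear algebra finds one.

  Property (ii) is the theorem of Dikstein and Dinur~\cite{DD24} that, for large $q$, these quotients have cosystolic expansion $h^1(\,\cdot\,,H)$ bounded below by an absolute constant for every group $H$, abelian or not.
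  Their weights on edges and triangles are uniform up to a factor depending on $q$.
  The lifts in (iii) are finite Schreier graphs of $\Lambda$ or $\Lambda\times\Lambda$.
  Both groups have Kazhdan's property~(T), since $\Lambda$ is a lattice in a simple group of rank three, so these graphs are uniform expanders~\cite{BHV08}.
\end{proof}

\begin{lemma}\label{lem:stable}
  Fix a finite group $H$.
  \begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=2.4em,itemsep=2pt,topsep=2pt]
    \item If two flat $H$-connections on $Y$, or on $Z$, agree on almost all edges, then they are equivalent by a gauge that is trivial at almost all vertices.
    \item An $H$-connection on $Z$ with trivial holonomy on almost all faces agrees with a flat connection on almost all edges.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For (a), call the connections $\alpha$ and $\alpha'$.
  Form the lift that joins $(x,h)$ to $(y,\alpha(xy)^{-1}h\alpha'(xy))$ for each edge $xy$ and each $h\in H$.
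  Its components are expanders by Lemma~\ref{lem:complex}(iii).
  A negligible fraction of the edges leave the set of vertices $(x,1)$, so this set differs negligibly from a union of components.
  Such a union has the same number of sheets above every vertex, and here that number must be one.
  The union is therefore the graph of a gauge $g$ with $\alpha'=\alpha^g$.

  For (b), use Lemma~\ref{lem:complex}(ii) to correct each row $Y\times\{y\}$ to a flat connection $\alpha_y$.
  For an edge $yy'$, the values on the edges between the two rows form a gauge $g_{yy'}$ on $Y$.
  By the squares, for almost all $yy'$ the connections $\alpha_y^{g_{yy'}}$ and $\alpha_{y'}$ agree on almost all edges.
  By (a), a negligible change to $g_{yy'}$ makes them equal.
  Since $Y$ is an expander, almost all $\alpha_y$ are then equivalent to a single connection $\alpha_0$.

  Apply a gauge in each of these rows to make $\alpha_y=\alpha_0$.
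  Reset the exceptional rows to $\alpha_0$ and the exceptional $g_{yy'}$ to the identity.
  Now every $g_{yy'}$ lies in the finite group $H_0:=\{g\mid\alpha_0^g=\alpha_0\}$.
  An element of $H_0$ is determined by its value at one vertex, because $Y$ is connected.
  Hence $(g_{yy'})$ is an $H_0$-connection on $Y$ with trivial holonomy on almost all triangles.
  Correct it by Lemma~\ref{lem:complex}(ii), and undo the gauges.
\end{proof}

\subsection{Hiding the labeling}

For a square matrix $A$, let $\off(A)$ be $A$ with its diagonal set to zero.
Let $\Gamma$ be the group of triples $(x,x',A)$, where $x,x'\in\F_q^\Sigma$ and $A\in\F_q^{\Sigma\times\Sigma}$ has zero diagonal, with product
\[
  (x,x',A)(y,y',A'):=\bigl(x+y,\ x'+y',\ A+A'+\off(xy'^\top)\bigr).
\]
We use the homomorphisms
\[
  \phi(x,x',A):=x,\qquad
  \tot(x,x',A):=\Bigl(\sum_ax_a,\sum_ax'_a\Bigr),\qquad
  \iota_a(b,b'):=(be_a,b'e_a,0),
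\]
where $e_a$ is the basis vector of $a\in\Sigma$ and $(b,b')\in\F_q^2$.
Extend $\pi_{uv}$ linearly by $e_a\mapsto e_{\pi_{uv}(a)}$.
Let $\bar\vartheta$ be the flat $\F_q^2$-connection on $Z$ that equals $(\vartheta,0)$ in the first factor and $(0,\vartheta)$ in the second.

Put $X:=L\bx Z$, a regular graph of constant degree $\Delta$.
We define a constraint system $\Psi$ with one variable on each edge of $X$.
The variables in the \emph{cloud} $\{u\}\times Z$ form a $\Gamma$-connection $\alpha_u$.
The edge from $(u,z)$ to $(v,z)$ carries a variable $\beta_{uv}(z)\in\F_q^\Sigma$.
The constraints are:
\begin{enumerate}[label=\textnormal{(C\arabic*)},leftmargin=3em,itemsep=2pt,topsep=2pt]
  \item $\alpha_u$ has trivial holonomy on each face;
  \item $\tot\alpha_u(zz')=\bar\vartheta(zz')$;
  \item $\pi_{uv}\phi\alpha_u(zz')-\phi\alpha_v(zz')=\beta_{uv}(z')-\beta_{uv}(z)$.
\end{enumerate}
An assignment to some of the variables is \emph{valid} if it satisfies all constraints among them.

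\begin{lemma}\label{lem:hide}
  If the Label Cover instance has value $1$, then there is a distribution on valid assignments of all of $\Psi$ with the following property.
  Given $T\subseteq V(X)$ such that every component of $X[T]$ has at most $\log n$ vertices, its restriction to $X[T]$ can be sampled in polynomial time without knowing a satisfying labeling.
\end{lemma}

\begin{proof}
  Let $\ell$ be a satisfying labeling.
  Choose all $g_u(z)$ independently and uniformly from the kernel of $\tot$, and put
  \[
    \alpha_u:=(\iota_{\ell(u)}\bar\vartheta)^{g_u}
    \qquad\text{and}\qquad
    \beta_{uv}(z):=\pi_{uv}\phi g_u(z)-\phi g_v(z).
  \]
  This satisfies (C1) and (C2), and it satisfies (C3) because $\pi_{uv}e_{\ell(u)}=e_{\ell(v)}$.

  Regard $\bar\vartheta$ as a connection on $X$ that is zero on the edges between clouds.
  By Lemma~\ref{lem:complex}(i), its holonomy vanishes on every cycle of $X[T]$.
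  So we can compute $\tau:T\to\F_q^2$ with $\tau(x')-\tau(x)=\bar\vartheta(xx')$ on all edges of $X[T]$.
  Put $h(u,z):=\iota_{\ell(u)}(\tau(u,z))\,g_u(z)$.
  These elements are independent and uniform in the sets $\tot^{-1}(\tau(u,z))$, which do not depend on $\ell$.
  On $X[T]$ we have
  \[
    \alpha_u(zz')=h(u,z)^{-1}h(u,z')
    \qquad\text{and}\qquad
    \beta_{uv}(z)=\pi_{uv}\phi h(u,z)-\phi h(v,z).
  \]
  It therefore suffices to sample $h$.
\end{proof}

A large independent set in our final graph will give a solution only on a lift of $X$.
A \emph{$k$-fold assignment} is a $k$-lift of $X$ with a value on each lifted edge.
It is \emph{perfect at $x$} if the part above the radius-two ball around $x$ consists of $k$ disjoint copies of that ball, each with a valid assignment.

\begin{lemma}\label{lem:lift}
  Fix $\rho>0$ and $1\le k<q$.
  Suppose a $k$-fold assignment is perfect at every vertex of a set $X'\subseteq V(X)$ of density at least $\rho$, and a negligible fraction of the edges of $X$ leave $X'$.
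  Then the Label Cover instance has value at least $\rho/(8k^2)$.
\end{lemma}

\begin{proof}
  Since $Z$ is an expander, almost every cloud lies almost inside $X'$ or almost outside it.
  Call $u$ \emph{full} in the first case.
  Almost all edges of $L$ join clouds of the same kind, so at least a fraction $\rho/2$ of them have two full ends.

  Number the sheets above each vertex.
  Above a full cloud, the matchings and values form a connection on $Z$ with values in the wreath product $\Gamma\wr S_k$.
  Its holonomy is trivial on almost all faces.
  Let $\widehat\alpha_u$ be the flat connection supplied by Lemma~\ref{lem:stable}(b).

  Take a closed walk in $Y$ on which $\vartheta$ has nonzero holonomy.
  Since $q>k$, we can repeat it a multiple of $k!$ times so that the holonomy becomes $1$.
  Let $z_1,z_2$ be the copies of this repeated walk in the two factors of $Z$, with a common base point.
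  The holonomies of $\widehat\alpha_u$ along them have trivial permutation parts.
  Write them as $(\gamma_{u,i})_{i\le k}$ and $(\gamma'_{u,i})_{i\le k}$.
  The commutator of $z_1$ and $z_2$ is tiled by squares, so $\gamma_{u,i}$ commutes with $\gamma'_{u,i}$.

  By (C2), applying $\tot$ to $\widehat\alpha_u$ gives a flat connection that almost agrees with the flat connection having the same permutations and the value $\bar\vartheta$ on every sheet.
  Lemma~\ref{lem:stable}(a) then gives $\tot\gamma_{u,i}=(1,0)$ and $\tot\gamma'_{u,i}=(0,1)$.
  Write $\gamma_{u,i}=(x,x',A)$ and $\gamma'_{u,i}=(y,y',A')$.
  Commutation says that $xy'^\top-yx'^\top$ is diagonal.
  This matrix has rank at most two, and its product with the all-ones vector is $x$.
  Hence $x=\phi\gamma_{u,i}$ has one or two nonzero entries.
  Let $\mathcal L(u)$ be the union of the supports of these $k$ vectors.

  Let $uv$ have two full ends.
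  By (C3), the lifted edges between the two clouds define a gauge under which the flat connections $\pi_{uv}\phi\widehat\alpha_u$ and $\phi\widehat\alpha_v$ almost agree.
  By Lemma~\ref{lem:stable}(a) they are equivalent, so
  \[
    \{\pi_{uv}\phi\gamma_{u,i}\mid i\le k\}=\{\phi\gamma_{v,i}\mid i\le k\}.
  \]
  Thus $\pi_{uv}$ maps some label of $\mathcal L(u)$ into $\mathcal L(v)$.
  Each list has at most $2k$ labels, so random choices from the lists satisfy $uv$ with probability at least $1/(4k^2)$.
\end{proof}

\subsection{The graph}

Fix $\nu\in(0,1/10)$.
Let $d$ be an odd integer, sufficiently large in terms of $\nu$, and let $t$ be an even integer with $\nu\sqrt d/2\le t\le\nu\sqrt d$.
Put
\[
  N:=\lceil1/\eta\rceil+1
  \qquad\text{and}\qquad
  R:=4d(N+2).
\]

Form a graph $\Xi$ from $V(X)$ by adding, for each ordered pair $(x,x')$ of neighbors in $X$, a new path from $x$ to $x'$ whose edges have \emph{types} $1,\dots,d$ in order.
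A \emph{$j$-block} of $\Xi$ is a component, possibly a single point, of the spanning subgraph formed by the edges of type $j$.
A \emph{$j$-cell} is a component that remains when these edges are deleted.
Blocks have diameter at most two and at most $\Delta+1$ points.
Cells have at most $d\Delta+1$ points.

Let $\Omega:=V(\Xi)^N$.
A $j$-block or $j$-cell of $\Omega$ is a product of $N$ $j$-blocks or $N$ $j$-cells of $\Xi$.
Write $C_j(\omega)$ for the $j$-cell containing $\omega$.
The key property is that \emph{two points of a $j$-block have the same $j'$-cell for every $j'\ne j$}.
For $D\subseteq\Omega$, let $D^r$ be the set of points within distance $r$, in every coordinate, of some point of $D$.

A \emph{line} is obtained by varying one coordinate of a point of $\Omega$.
Each line is a copy of $V(\Xi)\supseteq V(X)$, and we give it its own copy of $\Psi$.
An \emph{assignment on $D$} is a valid assignment to those variables, on all lines, whose two ends lie in $D$.

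A \emph{label} of a cell $C$ is an assignment on $C^R$.
The number of labels is at most a constant $m$.
If some cell has no label, then $\Psi$ is unsatisfiable and we reject.
Otherwise list the labels of every cell in a sequence of length exactly $m$, allowing repetitions.
At a point $\omega$, the \emph{color} of $(j,a)\in[d]\times[m]$ is the restriction to $\{\omega\}^R$ of the $a$th label of $C_j(\omega)$.
For a real $d\times m$ array $s$, define
\[
  \|s\|_\omega:=\max_c\sum_{j=1}^d\max\{|s_{j,a}|\mid(j,a)\text{ has color }c\text{ at }\omega\},
\]
where an empty maximum is zero.

Let $\mathcal V$ be the set of pairs $(\omega,\xi)$ with $\omega\in\Omega$ and $\xi\in\Z_{2d}^{d\times m}$.
Write $|\cdot|$ for the cyclic distance to zero in $\Z_{2d}$, and put
\[
  s(\xi)_{j,a}:=1-\frac2d|\xi_{j,a}|\in[-1,1].
\]
For $v=(\omega,\xi)$, obtain $-v$ by adding $d$ to every entry of $\xi$; this negates $s(\xi)$.
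Let $\dist$ be the shortest-path distance on $\mathcal V$ given by two kinds of steps:
\begin{enumerate}[label=\textnormal{(S\arabic*)},leftmargin=3em,itemsep=2pt,topsep=2pt]
  \item from $(\omega,\xi)$ to $(\omega,\xi')$, of length $\|s(\xi)-s(\xi')\|_\omega$;
  \item from $(\omega,\xi)$ to $(\omega',\xi')$, of length $2$, if $\omega,\omega'$ share a $j$-block and $\xi,\xi'$ agree outside row $j$.
\end{enumerate}
Negation preserves $\dist$.
The graph $G$ has vertex set $\{v\in\mathcal V\mid\dist(v,-v)>2t\}$, and $u,v$ are adjacent if $\dist(u,-v)\le2t$.
It can be built in polynomial time.
Its independent sets are exactly the sets $I\subseteq\mathcal V$ with $\dist(I,-I)>2t$.

\subsection{Completeness}

Suppose every line is given a valid assignment of all of $\Psi$.
Let $a_j(\omega)$ be the first index of the resulting label of $C_j(\omega)$, and define
\[
  f(\omega,\xi):=\sum_{j=1}^ds(\xi)_{j,a_j(\omega)}
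  \qquad\text{and}\qquad
  I^*:=\{v\in\mathcal V\mid f(v)>t\}.
\]

\begin{lemma}\label{lem:complete}
  The set $I^*$ is a maximum independent set of $G$, and $|I^*|\ge(1/2-\nu)|\mathcal V|$.
\end{lemma}

\begin{proof}
  The function $f$ is odd.
  It is $1$-Lipschitz along (S1), because the pairs $(j,a_j(\omega))$ have the same color.
  It is $1$-Lipschitz along (S2), because only one summand changes.
  Thus $\dist(u,-v)\ge f(u)+f(v)>2t$ for $u,v\in I^*$, so $I^*$ is independent.
  For each $\omega$, the summands are independent, symmetric, bounded by $1$, and have variance at least $1/3$.
  The size bound follows from the Berry--Esseen theorem and $t\le\nu\sqrt d$.

  For optimality, partition $\mathcal V$ into the orbits obtained by fixing $\omega$ and adding a constant to each row of $\xi$.
  Identify an orbit with the torus $\Z_{2d}^d$ through $z_j:=\xi_{j,a_j(\omega)}$.
  Neighbors in the torus are at distance at most $2/d$ in $\mathcal V$, negation is the antipodal map, and $f=d-\frac2d\sum_j|z_j|$.
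  Hence $I^*$ meets the orbit in the ball $B_r$ of integer radius $r:=(d^2-dt-1)/2$.

  Bollob\'as and Leader~\cite{BL90} proved that, in a torus of even side length, if $|J|\ge|B_r|$ then the radius-$r'$ neighborhood of $J$ has at least $|B_{r+r'}|$ points.
  Let $J$ be an independent subset of the orbit with $|J|\ge|B_r|$.
  Its radius-$dt$ neighborhood is disjoint from $-J$.
  The complement of $B_{r+dt}$ is the antipodal ball of radius $d^2-r-dt-1=r$.
  So $|J|\le|B_r|$, and $I^*$ is optimal in every orbit.
\end{proof}

\subsection{Soundness}

For a function $H$ of independent uniform variables in $[-1,1]$ and a set $T$ of coordinates, let $\Inf_T(H):=\|H-\E_TH\|_2^2$, where $\E_T$ averages over the coordinates in $T$.
The square root of $\Inf_T$ is a seminorm bounded by $\|\cdot\|_2$.
Also, $\Inf_T$ is monotone in $T$, and $\Inf_T\le\sum_{e\in T}\Inf_e$.
The next proof follows Friedgut's junta argument~\cite{Fri98}.

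\begin{lemma}\label{lem:junta}
  Let $H:[-1,1]^{d\times m}\to\mathbb R$ be $1$-Lipschitz for $\|\cdot\|_\omega$.
  Then $\sum_e\Inf_e(H)\le d$.
  If $\Var H\ge\nu'd$, then some color class $T$ has $\Inf_T(H)\ge\gamma d$, where $\gamma>0$ depends only on $\nu'$.
\end{lemma}

\begin{proof}
  A sign array has norm one if it is supported in one row, or on coordinates of distinct colors.
  Hence $\sum_e|\partial_eH|\le1$ almost everywhere, when $e$ ranges over any set of either kind.
  Write each uniform variable as a $1$-Lipschitz function of a standard Gaussian, using the Gaussian distribution function.
  This preserves the derivative bounds and the influences.

  Put $b_e:=\E|\partial_eH|$, so that $\sum_eb_e\le d$.
  Let $\widehat H_\alpha$ be the Hermite coefficients of $H$.
  Since $|\partial_eH|\le1$,
  \[
    \sum_\alpha|\alpha|\widehat H_\alpha^2=\sum_e\E[(\partial_eH)^2]\le d.
  \]
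  This proves the first claim.
  It also shows that degrees above $r:=4/\nu'$ carry weight at most $\nu'd/4$.
  Gaussian hypercontractivity~\cite[Chapter~11]{OD14}, with noise parameter $1/\sqrt2$, gives
  \[
    \sum_{\alpha_e>0,\ |\alpha|\le r}\widehat H_\alpha^2\le2^r\|\partial_eH\|_{3/2}^2\le2^rb_e^{4/3}.
  \]
  Call $e$ \emph{heavy} if $b_e>b:=(2^{-r}\nu'/4)^3$.
  The last bound sums to at most $\nu'd/4$ over the other coordinates.
  So nonconstant terms involving only heavy coordinates carry weight at least $\nu'd/2$.
  By the derivative bound for distinct colors, the heavy coordinates have at most $1/b$ colors.
  One of these color classes has influence at least $b\nu'd/2$.
\end{proof}

\begin{lemma}\label{lem:colors}
  Suppose $G$ has an independent set of size at least $\nu|\mathcal V|$.
  Then there are a set $W\subseteq\Omega$ of density at least $\nu/2$ and assignments $c(\omega)$ on $\{\omega\}^R$, for $\omega\in W$, with the following property.
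  For every block $B$, the assignments $c(\omega)$ with $\omega\in B\cap W$ have at most $d$ distinct restrictions to $B^{R-2}$.
\end{lemma}

\begin{proof}
  Let $I$ be the independent set.
  As in~\cite{Ope26}, we use the function
  \[
    F(v):=\tfrac12\bigl(\min\{\dist(v,-I),2t\}-\min\{\dist(v,I),2t\}\bigr).
  \]
  It is odd and $1$-Lipschitz, and it equals $t$ on $I$.
  By (S1), $F(\omega,\xi)$ is a $1$-Lipschitz function of $s(\xi)$ for $\|\cdot\|_\omega$.
  Extend it to a $1$-Lipschitz function $H_\omega$ on $[-1,1]^{d\times m}$.
  Rounding a uniform array to the nearest values of the form $1-2i/d$ produces the distribution of $s(\xi)$, and changes $H_\omega$ by at most $1$.

  Let $W$ consist of the points $\omega$ for which $(\omega,\xi)\in I$ for at least a fraction $\nu/2$ of all $\xi$.
  Its density is at least $\nu/2$.
  For $\omega\in W$, oddness gives $\Var F(\omega,\cdot)\ge\nu t^2/2\ge\nu^3d/8$.
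  So $\Var H_\omega\ge\nu^3d/10$ for large $d$.
  By Lemma~\ref{lem:junta}, for large $d$ there is a color $c(\omega)$ whose class has influence at least $25$ on $H_\omega$.

  Let $B$ be a $j$-block, and fix $\omega_0\in B$.
  Obtain $H_B$ from $H_{\omega_0}$ by setting row $j$ to zero.
  By (S2) and rounding, $|H_\omega-H_B|\le4$ everywhere, for every $\omega\in B$.
  Thus, for $\omega\in B\cap W$, the class of $c(\omega)$ has influence at least $(5-4)^2=1$ on $H_B$.

  The coordinates outside row $j$ index the same labels at all points of $B$.
  Group them by the restrictions of these labels to $B^{R-2}$.
  Since $B^{R-2}\subseteq\{\omega\}^R$, the group of the restriction of $c(\omega)$ contains every coordinate of its class outside row $j$.
  So this group has influence at least $1$ on $H_B$.
  Lemma~\ref{lem:junta} allows at most $d$ such groups.
\end{proof}

We now turn these local assignments into a lift on a single line.
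Put
\[
  \kappa:=\frac\nu4\Bigl(\frac{\nu}{4d}\Bigr)^d.
\]
This constant depends only on $\nu$ and $d$.

\begin{lemma}\label{lem:extract}
  Under the conclusion of Lemma~\ref{lem:colors}, there are $1\le k\le4/\kappa$, a $k$-fold assignment, and a set $X'\subseteq V(X)$ of density at least $\kappa^2/20$ such that the assignment is perfect on $X'$ and a negligible fraction of the edges leave $X'$.
\end{lemma}

\begin{proof}
  \emph{Boxes.}
  Let $U=(j_1,\dots,j_l)$ be a sequence of $l\le N$ types, and put $r_U:=4d(l+1)\le R-4$.
  A \emph{$U$-box} is the product of a $j_1$-block of $\Xi$, \dots, a $j_l$-block of $\Xi$, and $N-l$ single points.
  The $U$-boxes partition $\Omega$.
  For a box $Q$, a set $D\subseteq Q^{R-2}$, and an assignment $c$ on $D$, put
  \[
    \mu_Q^D(c):=\Prb_{\omega\in Q}\bigl[\omega\in W\text{ and }c(\omega)|_D=c\bigr].
  \]
  Write $\mu_Q$ for this vector when $D=Q^{r_U}$.
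  Let $\Phi(U):=\E\|\mu_Q\|_2^2$, where $Q$ is the $U$-box of a uniform point of $\Omega$.

  We claim that $\Phi(U)\ge\kappa$.
  Group the first $l$ coordinates by type to write $Q=Q_1\times\dots\times Q_d$.
  Let $S_c\subseteq Q$ be the set counted by $\mu_Q(c)$, and let $p_j(c)$ be the density of its projection that forgets $Q_j$.
  Each fiber of this projection lies in a $j$-block $B$ with $Q^{r_U}\subseteq B^{R-2}$.
  So it meets at most $d$ of the sets $S_c$, and $\sum_cp_j(c)\le d$.
  The Loomis--Whitney inequality~\cite{LW49} states that $\mu_Q(c)^{d-1}\le\prod_jp_j(c)$.
  By H\"older's inequality,
  \[
    \sum_c\mu_Q(c)^{1-1/d}\le\prod_{j=1}^d\Bigl(\sum_cp_j(c)\Bigr)^{1/d}\le d.
  \]
  Hence the entries smaller than $(\nu/(4d))^d$ sum to at most $\nu/4$.
  All the entries sum to at least $\nu/2$ on average, and the claim follows.

  \smallskip
  \emph{A stable direction.}
  Start with the empty sequence, and append a type whenever this decreases $\Phi$ by more than $\eta$.
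  Since $0\le\Phi\le1$, we stop at a sequence $U$ of length less than $N$ with $\Phi(U,j)\ge\Phi(U)-\eta$ for all $j$.
  From now on, lines vary the first coordinate not covered by $U$.
  Put $r:=r_U$, let $Q(y)$ be the $U$-box of $y$, and abbreviate $\mu_{Q(y)}^D$ and $\mu_{Q(y)}$ to $\mu_y^D$ and $\mu_y$.

  Suppose $y,y'$ lie in the same $j$-block of a line.
  Let $Q'$ be their common $(U,j)$-box, and put $D':=(Q')^{r+4d}$.
  Define
  \[
    \err(y,y'):=\|\mu_y\|_2^2+\|\mu_{y'}\|_2^2-2\ip{\mu_y^{D'}}{\mu_{y'}^{D'}}.
  \]
  If $y$ is uniform and $y'$ is uniform in that block, then $\E[\err(y,y')]=2\Phi(U)-2\Phi(U,j)\le2\eta$.
  Shrinking the domain merges entries of nonnegative vectors, so it can only increase inner products.
  Therefore, whenever $Q(y)^r\cup Q(y')^r\subseteq D\subseteq D'$,
  \begin{equation}\label{eq:err}
    \err(y,y')\ge\bigl(\|\mu_y\|_2^2-\|\mu_y^D\|_2^2\bigr)+\bigl(\|\mu_{y'}\|_2^2-\|\mu_{y'}^D\|_2^2\bigr)+\|\mu_y^D-\mu_{y'}^D\|_2^2,
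  \end{equation}
  and all three terms are nonnegative.

  Call $y'$ \emph{near} $y$ if it is on the line of $y$ at distance at most $2d$.
  The degree of $\Xi$ is bounded in terms of $\Delta$.
  So, for almost all $y$, the error is negligible on every edge between points near $y$.
  For such a $y$, apply \eqref{eq:err} to these edges with $D:=Q(y)^{r+2d}$.
  For every $y'$ near $y$, we obtain two facts:
  \begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=2.4em,itemsep=2pt,topsep=2pt]
    \item $\|\mu_y^D-\mu_{y'}^D\|_2$ is negligible;
    \item if $\mu_{y'}(c)\ge\kappa/8$, then $c$ has an extension $c'$ to $D$ for which $\mu_{y'}(c)-\mu_{y'}^D(c')$ is negligible.
  \end{enumerate}
  Fact (b) holds because $\|\mu_{y'}\|_2^2-\|\mu_{y'}^D\|_2^2\ge\mu_{y'}(c)\bigl(\mu_{y'}(c)-\max_{c'}\mu_{y'}^D(c')\bigr)$.

  \smallskip
  \emph{Sheets.}
  Let $\eta'$ be a negligible bound for twice the sum of the errors in (a) and (b).
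  Each $\mu_{y'}$ has at most $8/\kappa$ entries of size at least $\kappa/8$.
  By a random choice, there is a threshold $\tau\in[\kappa/4,\kappa/2]$ such that almost every $y$ is \emph{good}: it satisfies (a) and (b), and no $\mu_{y'}$ with $y'$ near $y$ has an entry within $\eta'$ of $\tau$.
  Put
  \[
    \mathcal S(y):=\{c\mid\mu_y(c)>\tau\}
    \qquad\text{and}\qquad
    \mathcal A(y):=\{c\mid\mu_y^D(c)>\tau\}.
  \]
  If $y$ is good and $y'$ is near it, then restriction is a bijection from $\mathcal A(y)$ to $\mathcal S(y')$.
  Indeed, (a) shows that it maps into $\mathcal S(y')$.
  By (a) and (b), the dominant extension of each element of $\mathcal S(y')$ lies in $\mathcal A(y)$, and its other extensions do not.

  We have $|\mathcal S(y)|\le4/\kappa$ and $\kappa\le\Phi(U)\le\tau+\Prb[\mathcal S(y)\ne\emptyset]$.
  So there is $1\le k\le4/\kappa$ such that $|\mathcal S(y)|=k$ on a set of density at least $\kappa^2/8$.
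  Choose a line on which this density is at least $\kappa^2/16$ and almost all points are good.
  Let $X'$ be the set of good vertices $x\in V(X)$ on this line with $|\mathcal S(x)|=k$.
  Assign to each $x\in V(X)$ itself and the interior points of its outgoing paths.
  These sets have equal size and partition the line, and $|\mathcal S|$ is constant near a good point.
  Hence $X'$ has density at least $\kappa^2/20$ in $V(X)$.
  Every neighbor of $X'$ outside $X'$ is not good, so a negligible fraction of the edges leave $X'$.

  \smallskip
  \emph{The lift.}
  Use $\mathcal S(x)$ as the set of sheets above $x$ whenever it has size $k$.
  Take $x\in X'$, an element $c\in\mathcal A(x)$, and an edge $x'x''$ in the radius-two ball of $X$ around $x$.
  Join the restrictions of $c$ in $\mathcal S(x')$ and $\mathcal S(x'')$, and give this lifted edge the value that $c$ assigns to $x'x''$ on our line.
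  The rule does not depend on $x$.
  Indeed, by (b), the restriction of $c$ to $Q(x')^r\cup Q(x'')^r$ is the unique extension of the sheet at $x'$ that carries more than half of its mass in $Q(x')$.
  Complete the lift and its values arbitrarily.
  Each $c\in\mathcal A(x)$ is valid, so the result is perfect at every $x\in X'$.
\end{proof}

\subsection{Hardness guarantee}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
  Replacing each unrevealed label by a fair sign turns partial predictions into noisy predictions with the same $\varepsilon$.
  So we may assume that the algorithm uses partial predictions.

  Choose a rational $\nu$ with $0<\nu\le\delta/10$.
  Then choose $d$ and $t$, a sufficiently large prime $q>4/\kappa$, and $\sigma:=\kappa^4/3000$.
  Finally choose $\eta$ small enough for the preceding lemmas, and build $G$.
  If $G$ has an independent set of size at least $\nu|\mathcal V|$, then Lemmas~\ref{lem:colors}, \ref{lem:extract}, and~\ref{lem:lift} show that the Label Cover value is at least
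  \begin{equation}\label{eq:sound}
    \frac{\kappa^2/20}{8(4/\kappa)^2}=\frac{\kappa^4}{2560}>\sigma.
  \end{equation}

  Suppose that the value is $1$.
  Give the lines independent assignments from Lemma~\ref{lem:hide}, and put $C^*:=V(G)\setminus I^*$.
  By Lemma~\ref{lem:complete}, this is a minimum cover for every outcome.
  On advice about $C^*$, the independent set $V(G)\setminus\widehat C$ has expected size at least
  \[
    (2-\delta)|I^*|-(1-\delta)|V(G)|\ge(\delta/2-2\nu)|\mathcal V|\ge3\nu|\mathcal V|.
  \]
  So its size is at least $\nu|\mathcal V|$ with probability at least $2\nu$.

  It remains to simulate the advice.
  Say that $(\omega,\xi)$ \emph{exposes} the points of $\bigcup_jC_j(\omega)^R$.
  There is a constant $b$ such that each vertex exposes at most $b$ points and each point is exposed by at most $b$ vertices.
  Sample the revealed set $S$.
  On each line, let $T\subseteq V(X)$ be the set of points exposed by $S$.
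  The revealed labels are determined by the assignments on the graphs $X[T]$.

  Put $l:=\lceil\log n\rceil$.
  There are at most $|V(X)|\Delta^{2l}$ connected sets of $l$ vertices in $X$.
  On a given line, each such set contains at least $l/b^2$ points whose sets of exposing vertices are disjoint.
  It therefore lies in $T$ with probability at most $(b\varepsilon)^{l/b^2}$, provided that $b\varepsilon\le1$.
  The number of lines and $|V(X)|$ are bounded by a polynomial in $n$ that does not depend on $\varepsilon$.
  Thus there is a constant $\varepsilon_0$ such that, for $\varepsilon\le\varepsilon_0$, with probability at least $1-1/n$ every component of every $X[T]$ has at most $\log n$ vertices.
  In that event, Lemma~\ref{lem:hide} lets us sample the advice without a satisfying labeling.

  Our decision procedure samples the advice in this way and runs the algorithm for its allotted time.
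  It accepts only if the output is a vertex cover whose complement has at least $\nu|\mathcal V|$ vertices, and it rejects if any step fails.
  For large $n$, it accepts instances of value $1$ with probability at least $\nu$.
  By \eqref{eq:sound}, it never accepts an instance of value at most $\sigma$.
  Hence $\mathrm{NP}=\mathrm{RP}$.
\end{proof}

\section{Conclusion}

Theorem~\ref{thm:upper} raises the saving below $2$ to order $1/\sqrt{\log(1/\varepsilon)}$ in both advice models, and shows that pairwise independence is enough.
Theorem~\ref{thm:lower} shows that, unless $\mathrm{NP}=\mathrm{RP}$, no positive saving holds for all fixed $\varepsilon$.

The two bounds do not match quantitatively.
The algorithm attains a small saving $\delta$ once $\varepsilon\ge\exp(-c'/\delta^2)$ for an absolute constant $c'>0$, while our $\varepsilon_0(\delta)$ is far smaller.
Is $1/\sqrt{\log(1/\varepsilon)}$ the optimal order?
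There is a barrier for algorithms whose running time is polynomial in both $n=|V|$ and $1/\varepsilon$.
At $\varepsilon=n^{-2}$, partial predictions reveal nothing with probability at least $1-1/n$, so a saving of larger order would improve Karakostas's bound without advice.
This barrier does not apply when the running time may depend arbitrarily on $\varepsilon$.

\end{document}
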